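\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Delt}{\mathbf{\Delta}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
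\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of the Minimax Lower Bound on Dictionary Learning for Tensor Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the minimax lower bound of Shakeri, Bajwa, and Sarwate on learning a dictionary that is a Kronecker product of $K$ smaller dictionaries. The original proof perturbs all $K$ factors, draws a random packing, and applies Fano's inequality. It is shown here that perturbing one factor is enough. The perturbed dictionaries are then the vertices of a Euclidean cube, and the risk can be bounded one coordinate at a time by the Cauchy--Schwarz inequality. The resulting bound implies the original one over its whole parameter range and has better constants. The same cube also yields the known bounds for sparse Gaussian coefficients, without their restricted isometry assumption or their exponential loss in $K$.
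\end{abstract}

\begin{IEEEkeywords}
Assouad's lemma, dictionary learning, Kronecker product, minimax risk, tensor data.
\end{IEEEkeywords}

\section{Introduction}

In dictionary learning, one observes noisy linear combinations of the columns of an unknown matrix $\D\in\bbR^{m\times p}$ and tries to recover that matrix. When the observations are tensors of order $K$, it is natural to give each mode its own \emph{coordinate dictionary} $\D_k\in\bbR^{m_k\times p_k}$. The vectorized data are then generated by the \emph{Kronecker-structured} (KS) dictionary $\D=\D_1\otimes\dots\otimes\D_K$, which has far fewer free parameters than a general matrix of its size.

Shakeri, Bajwa, and Sarwate~\cite{SBS18} established a limit on how well any method can estimate such a dictionary. Their main theorem bounds the minimax mean squared error (MSE) from below, for every zero-mean coefficient distribution that has a covariance matrix. Most of its proof is spent constructing exponentially many KS dictionaries and controlling their pairwise distances. Our aim is to prove the theorem without that construction.

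\subsection{Our Contributions}

Our first contribution is an elementary proof of \cite[Theorem~1]{SBS18}. It rests on two observations.
\begin{itemize}
\item The dimension in that theorem is $\frac1K\sum_k(m_k-1)p_k$. This is an \emph{average} over the factors, so it is at most the dimension of the largest factor. The other $K-1$ factors can therefore be held fixed, which makes $\D$ a linear function of the remaining one.
\item The sign perturbations of that factor form a Euclidean cube. Squared error splits over the coordinates of a cube, so only the two ends of each edge have to be compared. No well-separated subset of the vertices is needed.
\end{itemize}
Beyond linear algebra, the proof uses one Gaussian integral and the inequalities of Cauchy--Schwarz and Jensen.

Our second contribution is to derive the other lower bounds of~\cite{SBS18}, which concern sparse coefficients, from the same cube and under weaker hypotheses.

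\subsection{Relationship to Previous Work}

Minimax lower bounds for unstructured dictionaries are due to Jung, Eldar, and G\"ortz~\cite{JEG16}. They were extended to KS dictionaries with $K=2$ in~\cite{SBS16} and with general $K$ in~\cite{SBS18}; see~\cite{SSB21} for a survey. The proofs in~\cite{JEG16,SBS16,SBS18} all combine a packing with Fano's inequality, and we know of no proof of the KS bound by another route. We borrow two ideas from these works. One is to perturb a unit-norm column by shrinking it and adding a sign vector in its orthogonal complement. The other is to condition on the coefficients, or on their supports, so that the data become Gaussian; \cite{JEG16} credits this device to Wainwright~\cite{Wai09}.

The remaining tools are also known. Coordinatewise lower bounds on a cube are Assouad's method~\cite{Ass83,Yu97,Tsy09}, and comparing two hypotheses through their Hellinger affinity goes back to Le~Cam~\cite{LeC73}. Lemma~\ref{lem:assouad} is a version of these classical arguments, which we prove in full. Assouad's method has been applied to a cube inscribed in a sphere in eigenvector estimation, for example in~\cite{SAR25}. Varying one factor of a product while fixing the rest is familiar from lower bounds for matrix completion~\cite{KLT11,SH18}. What we add is the observation that these tools together give the results of~\cite{SBS18} at full strength. No lemma from the cited works is assumed.

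\subsection{Notational Convention and Preliminaries}

Matrices and vectors are set in bold, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. The columns of $\A$ with indices in $\cS$ form the matrix $\A_\cS$. The spectral norm is $\|\cdot\|_2$. Matrices carry the inner product $\ip{\A}{\B}=\tr(\A^\top\B)$, with norm $\|\cdot\|_F$, and orthonormality of matrices refers to this inner product. The Kronecker product is linear in each factor and satisfies
\begin{equation}\label{eq:kron}
\ip{\A\otimes\B}{\A'\otimes\B'}=\ip{\A}{\A'}\ip{\B}{\B'}.
\end{equation}

The \emph{affinity} of two distributions with densities $f$ and $g$ is $\int\sqrt{fg}$. It is multiplicative over independent observations. Completing the square shows that the affinity of $\cN(\mathbf{u},\sigma^2\I)$ and $\cN(\mathbf{v},\sigma^2\I)$ is
\begin{equation}\label{eq:aff}
\exp\big(-\|\mathbf{u}-\mathbf{v}\|_2^2/(8\sigma^2)\big).
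\end{equation}

Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:general} proves the main theorem, and Section~\ref{sec:sparse} treats sparse coefficients. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} compare the results with earlier ones and conclude. The three lemmas are proved in the appendix.

\section{Problem Formulation}\label{sec:problem}

Our setting is that of~\cite{SBS18}. Put $m=\prod_k m_k$ and $p=\prod_k p_k$. Let $\cD$ be the set of products $\D_1\otimes\dots\otimes\D_K$ in which each $\D_k\in\bbR^{m_k\times p_k}$ has unit-norm columns. Every member of $\cD$ has squared Frobenius norm $p$. Fix a radius $r>0$ and a reference dictionary
\[
\D_0=\D_{(0,1)}\otimes\dots\otimes\D_{(0,K)}\in\cD,
\]
whose factors have unit-norm columns. The unknown dictionary $\D$ lies in
\[
\cX(\D_0,r)=\{\D\in\cD:\|\D-\D_0\|_F<r\}.
\]
The $N$ vectorized observations $\y_1,\dots,\y_N$ are the columns of
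\begin{equation}\label{eq:model}
\Y=\D\X+\mathbf{N}.
\end{equation}
The columns $\x_1,\dots,\x_N$ of $\X$ are independent and identically distributed (i.i.d.), with a law that does not depend on $\D$. The noise $\mathbf{N}$ is independent of $\X$ and has i.i.d.\ $\cN(0,\sigma^2)$ entries.

Our bounds are expressed through
\begin{equation}\label{eq:d}
d\triangleq\max_{k\in[K]}(m_k-1)p_k\ \ge\ \frac1K\sum_{k\in[K]}(m_k-1)p_k .
\end{equation}
We assume $d\ge1$, since otherwise none of the lower bounds below is positive.

\subsection{Minimax Risk}

The quantity to be bounded is
\[
\eps^*=\inf_{\widehat\D}\ \sup_{\D\in\cX(\D_0,r)}\bbE\,\|\widehat\D(\Y)-\D\|_F^2,
\]
where $\widehat\D$ ranges over all measurable maps into $\bbR^{m\times p}$.

To compare two dictionaries, we condition on \emph{side information} $\T(\X)$, which will be either $\X$ itself or the supports of its columns. Let $f_\D$ be the conditional density of $\Y$ given $\T(\X)$. Equivalently, $f_\D$ is the joint density of $(\T(\X),\Y)$ with respect to the product $\mu$ of the law of $\T(\X)$ and Lebesgue measure. The measure $\mu$ does not depend on $\D$. Define
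\[
\rho(\D,\D')=\int\sqrt{f_\D f_{\D'}}\;\mathrm{d}\mu .
\]
Thus $\rho(\D,\D')$ is the affinity of the two conditional laws of $\Y$, averaged over $\T(\X)$.

\subsection{Coefficient Distribution}

\subsubsection{General Coefficients}
Each $\x_n$ has mean zero and covariance $\Sig_x$, and nothing else is assumed.\footnote{If $\Sig_x=\mathbf{0}$, the proof below applies with $\tau=\infty$.}

\subsubsection{Sparse Coefficients}
The support $\cS$ of $\x=\x_n$ has $s$ elements, and
\begin{equation}\label{eq:sparse}
\mathbb{P}(j\in\cS)=\frac sp\ \ \text{for all } j\in[p],\quad
\bbE\{\x_\cS\x_\cS^\top\,|\,\cS\}=\sigma_a^2\I_s .
\end{equation}
This covers both support models of~\cite{SBS18}. Under \emph{random sparsity}, $\cS$ is a uniform $s$-subset of $[p]$. Under \emph{separable sparsity}, $\cS$ is the Cartesian product of independent uniform $s_k$-subsets of $[p_k]$, and $s=\prod_k s_k$.

\section{Lower Bound for General Distribution}\label{sec:general}

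The second inequality in the following theorem is \cite[Theorem~1]{SBS18}.

\begin{theorem}\label{thm:general}
In the model~\eqref{eq:model} with general coefficients, for every $\D_0\in\cD$ and $r>0$,
\begin{equation}\label{eq:new}
\eps^*\ge\frac1e\min\Big\{p,\ \frac{r^2}{2},\ \frac{\sigma^2d}{N\|\Sig_x\|_2}\Big\}.
\end{equation}
In particular, whenever $0<t<1$ and $0<c_1<\frac{1-t}{8\log2}$,
\begin{multline}\label{eq:old}
\eps^*\ge\frac t4\min\bigg\{p,\ \frac{r^2}{2K},\ \frac{\sigma^2}{4NK\|\Sig_x\|_2}\\
\times\bigg(c_1\sum_{k\in[K]}(m_k-1)p_k-\frac K2\log_2 2K-2\bigg)\bigg\}.
\end{multline}
\end{theorem}

\textit{Outline of Proof:} Lemma~\ref{lem:cube} places the vertices of a $d$-dimensional cube with side $2h$ inside $\cX(\D_0,r)$. Lemma~\ref{lem:assouad} shows that each of the $d$ coordinates contributes $h^2$ times a squared affinity to the risk. The affinity along an edge is read off from~\eqref{eq:aff}, and it remains only to choose $h$.

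\begin{lemma}\label{lem:cube}
Let $0<\alpha<\min\{p,r^2/2\}$ and $h=\sqrt{\alpha/d}$. There exist a matrix $\bC$ and orthonormal matrices $\V_1,\dots,\V_d$ such that
\begin{equation}\label{eq:cube}
\D_\omega\triangleq\bC+h\sum_{i=1}^d\omega_i\V_i\ \in\ \cX(\D_0,r)
\end{equation}
for every $\omega\in\{-1,1\}^d$.
\end{lemma}

We call two vertices of this cube \emph{adjacent} if their sign vectors differ in exactly one coordinate.

\begin{lemma}\label{lem:assouad}
If $\rho(\D_\omega,\D_{\omega'})\ge\rho_0\ge0$ for all adjacent vertices of the cube~\eqref{eq:cube}, then $\eps^*\ge dh^2\rho_0^2$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
Put $\tau=\sigma^2d/(N\|\Sig_x\|_2)$ and fix $0<\alpha<\min\{p,r^2/2,\tau\}$. Take the cube of Lemma~\ref{lem:cube} and the side information $\T(\X)=\X$. Given $\X$, the data are Gaussian with mean $\D\X$ and independent entries of variance $\sigma^2$. Adjacent vertices differ by $\pm2h\V_i$ for some $i$, and
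\[
\bbE\|\V_i\X\|_F^2=N\tr(\V_i\Sig_x\V_i^\top)\le N\|\Sig_x\|_2
\]
because $\|\V_i\|_F=1$. By~\eqref{eq:aff} and Jensen's inequality,
\begin{align*}
\rho(\D_\omega,\D_{\omega'})
&=\bbE\exp\Big(-\frac{h^2\|\V_i\X\|_F^2}{2\sigma^2}\Big)\\
&\ge\exp\Big(-\frac{h^2N\|\Sig_x\|_2}{2\sigma^2}\Big)=e^{-\alpha/(2\tau)}.
\end{align*}
Since $dh^2=\alpha$, Lemma~\ref{lem:assouad} gives
\begin{equation}\label{eq:finish}
\eps^*\ge\alpha e^{-\alpha/\tau}\ge\alpha/e .
\end{equation}
Letting $\alpha$ increase to $\min\{p,r^2/2,\tau\}$ proves~\eqref{eq:new}.

Finally, \eqref{eq:d} and $c_1<1$ show that the third entry of the minimum in~\eqref{eq:old} is at most $\tau/4$. As $r^2/(2K)\le r^2/2$ and $t/4<1/e$, the bound~\eqref{eq:old} follows from~\eqref{eq:new}.
\end{IEEEproof}

\begin{remark}
Written in terms of the parameter $t$ of~\eqref{eq:old}, the packing lemma \cite[Lemma~2]{SBS18} requires $c_1<(1-t)^2/(8\log2)$, which is narrower than the range stated in the theorem. The proof above covers the whole stated range.
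\end{remark}

\section{Lower Bound for Sparse Distributions}\label{sec:sparse}

Under~\eqref{eq:sparse} we have $\Sig_x=(s/p)\sigma_a^2\I_p$. Substituting this in~\eqref{eq:old} gives \cite[Corollary~1]{SBS18}, and substituting it in~\eqref{eq:new} gives the following.

\begin{cor}
If the zero-mean coefficients satisfy~\eqref{eq:sparse}, then
\[
\eps^*\ge\frac1e\min\Big\{p,\ \frac{r^2}{2},\ \frac{\sigma^2pd}{Ns\sigma_a^2}\Big\}.
\]
\end{cor}

\subsection{Sparse Gaussian Coefficients}

When the nonzero coefficients are Gaussian, it suffices to condition on their supports. This gives a better bound when the noise is strong.

\begin{theorem}\label{thm:gauss}
Suppose that~\eqref{eq:sparse} holds and that $\x_\cS\sim\cN(\mathbf{0},\sigma_a^2\I_s)$ given $\cS$. For every $\D_0\in\cD$ and $r>0$,
\begin{equation}\label{eq:gnew}
\eps^*\ge\frac1e\min\Big\{p,\ \frac{r^2}{2},\ \frac{\sigma^4pd}{2Ns^2\sigma_a^4}\Big\}.
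\end{equation}
In particular, for $t$ and $c_1$ as in Theorem~\ref{thm:general},
\begin{multline}\label{eq:gold}
\eps^*\ge\frac t4\min\bigg\{p,\ \frac{r^2}{2K},\ \frac{\sigma^4p}{36\cdot3^{4K}Ns^2\sigma_a^4}\\
\times\bigg(c_1\sum_{k\in[K]}(m_k-1)p_k-\frac12\log_2 2K-2\bigg)\bigg\}.
\end{multline}
\end{theorem}

For separable sparsity, \eqref{eq:gold} is \cite[Theorem~3]{SBS18}. For random sparsity it implies \cite[Theorem~2]{SBS18}, which has $p/s$ as the first entry. Both of those theorems assume a restricted isometry property (RIP) for the factors of $\D_0$, which is not needed here. The only new ingredient is a replacement for~\eqref{eq:aff}.

\begin{lemma}\label{lem:cov}
If $\Sig_+$ and $\Sig_-$ are covariance matrices with all eigenvalues at least $\sigma^2$, then the affinity of $\cN(\mathbf{0},\Sig_+)$ and $\cN(\mathbf{0},\Sig_-)$ is at least $\exp\big(-\|\Sig_+-\Sig_-\|_F^2/(16\sigma^4)\big)$.
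\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
Put $\tau=\sigma^4pd/(2Ns^2\sigma_a^4)$ and fix $0<\alpha<\min\{p,r^2/2,\tau\}$. Take the cube of Lemma~\ref{lem:cube} and $\T(\X)=(\supp(\x_1),\dots,\supp(\x_N))$. Write two adjacent vertices as $\M\pm h\V$, where $\|\V\|_F=1$. The midpoint $\M$ has columns of norm at most one. Given its support $\cS$, an observation is centered Gaussian with covariance
\[
\Sig_\pm=\sigma^2\I_m+\sigma_a^2(\M_\cS\pm h\V_\cS)(\M_\cS\pm h\V_\cS)^\top .
\]
Since $\|\M_\cS\|_F\le\sqrt s$,
\begin{align*}
\|\Sig_+-\Sig_-\|_F&=2h\sigma_a^2\|\M_\cS\V_\cS^\top+\V_\cS\M_\cS^\top\|_F\\
&\le4h\sigma_a^2\sqrt s\,\|\V_\cS\|_F .
\end{align*}
By~\eqref{eq:sparse}, $\bbE\|\V_\cS\|_F^2=s/p$. Lemma~\ref{lem:cov}, independence of the $N$ observations, and Jensen's inequality now give
\[
\rho(\M+h\V,\M-h\V)\ge\exp\Big(-\frac{h^2Ns^2\sigma_a^4}{p\sigma^4}\Big)=e^{-\alpha/(2\tau)}.
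\]
So~\eqref{eq:finish} holds again by Lemma~\ref{lem:assouad}, and~\eqref{eq:gnew} follows. To deduce~\eqref{eq:gold}, compare the minima entry by entry as before, using~\eqref{eq:d} and $2K\le36\cdot3^{4K}$.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

\begin{table*}
\renewcommand{\arraystretch}{2.4}
\caption{The term of each lower bound that depends on $N$, with $\bar d=\frac1K\sum_k(m_k-1)p_k\le d$}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Distribution & Side information & Term in~\cite{SBS18} is at most & This paper\\
\hline
General & $\X$ &
$\dfrac{\sigma^2\bar d}{354\,N\|\Sig_x\|_2}$ &
$\dfrac{\sigma^2d}{eN\|\Sig_x\|_2}$\\[1ex]
\hline
Sparse & $\X$ &
$\dfrac{\sigma^2p\bar d}{354\,Ns\sigma_a^2}$ &
$\dfrac{\sigma^2pd}{eNs\sigma_a^2}$\\[1ex]
\hline
Sparse Gaussian & Supports &
$\dfrac{K\sigma^4p\bar d}{3194\cdot3^{4K}Ns^2\sigma_a^4}$ (under RIP) &
$\dfrac{\sigma^4pd}{2eNs^2\sigma_a^4}$\\[1ex]
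\hline
\end{tabular}
\end{table*}

\textbf{Comparison of the proofs:} The proof of~\eqref{eq:old} in~\cite{SBS18} uses McDiarmid's inequality and a union bound to select $K$ families of nearly orthogonal sign matrices. It expands each perturbed dictionary into $2^K$ Kronecker products to bound distances from above and below. It then passes through a minimum-distance detector, conditional mutual information, and Fano's inequality. Fixing $K-1$ factors removes the expansion. Keeping every sign pattern and comparing only adjacent ones removes the other steps. Both changes matter: with $K-1$ factors fixed, one could quote the unstructured bound of~\cite{JEG16}, but that would still rest on a random packing and Fano's inequality.

\textbf{Comparison of the bounds:} Table~\ref{tab} lists the terms that depend on $N$. The entries for~\cite{SBS18} use $tc_1<1/(32\log2)$ and omit the subtracted terms. For general coefficients, our term is larger by a factor of more than $130$. Both $d$ and $\bar d$ can be smaller than the total dimension $\sum_k(m_k-1)p_k$ by a factor of $K$. A construction that moves only one factor cannot recover this loss, but~\eqref{eq:old} does not require it to.

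\textbf{Tightness:} The constant estimators $\mathbf{0}$ and $\D_0$ show that $\eps^*\le\min\{p,r^2\}$. Hence~\eqref{eq:new} and~\eqref{eq:gnew} are tight within a factor of $2e$ whenever one of their first two entries is the smallest. We make no claim about attaining the third entry, and we do not revisit the partial converse in~\cite{SBS18}.

\section{Conclusion}\label{sec:conclusion}

We proved the minimax lower bounds of~\cite{SBS18} by inscribing a cube in the dictionary class along a single Kronecker factor. The geometry of the class enters only through Lemma~\ref{lem:cube}, and the observation model enters only through the affinity along one edge. A bound for another noise or coefficient model would therefore need only a new estimate of that affinity.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cube}]
Choose $k$ with $(m_k-1)p_k=d$. For $\B\in\bbR^{m_k\times p_k}$, let $\Phi(\B)$ be the product $\D_{(0,1)}\otimes\dots\otimes\D_{(0,K)}$ with its $k$th factor replaced by $\B$. The map $\Phi$ is linear, and it sends matrices with unit-norm columns into $\cD$. By~\eqref{eq:kron},
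\begin{equation}\label{eq:iso}
\ip{\Phi(\B)}{\Phi(\B')}=\frac{p}{p_k}\ip{\B}{\B'}.
\end{equation}
Extend the $j$th column $\mathbf{b}_j$ of $\D_{(0,k)}$ to an orthonormal basis $\mathbf{b}_j,\mathbf{u}_{j,1},\dots,\mathbf{u}_{j,m_k-1}$ of $\bbR^{m_k}$. Index the $d$ coordinates of the cube by pairs $(j,l)\in[p_k]\times[m_k-1]$, and set
\[
\eta=\sqrt{1-\frac{\alpha}{p}},\quad
\bC=\eta\D_0,\quad
\V_{j,l}=\sqrt{\frac{p_k}{p}}\,\Phi(\mathbf{u}_{j,l}\mathbf{e}_j^\top),
\]
where $\mathbf{e}_j$ is the $j$th standard basis vector of $\bbR^{p_k}$. By~\eqref{eq:iso}, the $\V_{j,l}$ are orthonormal and are orthogonal to $\D_0$.

By linearity, $\D_\omega=\Phi(\B_\omega)$, where the $j$th column of $\B_\omega$ is
\[
\eta\,\mathbf{b}_j+h\sqrt{\frac{p_k}{p}}\sum_{l=1}^{m_k-1}\omega_{j,l}\,\mathbf{u}_{j,l}.
\]
This column has squared norm $\eta^2+h^2d/p=1$, so $\D_\omega\in\cD$. Moreover $\ip{\D_\omega}{\D_0}=\eta p$ and $0<\eta<1$, so
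\[
\|\D_\omega-\D_0\|_F^2=2p(1-\eta)\le2p(1-\eta^2)=2\alpha<r^2 .
\]
Hence $\D_\omega\in\cX(\D_0,r)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:assouad}]
Fix an estimator $\widehat\D$. We may assume that its MSE is finite at every vertex. Write $\bbE_\omega$ for expectation when $\D=\D_\omega$, and put
\[
Z_i=\ip{\widehat\D(\Y)-\bC}{\V_i},\qquad
R_i(\omega)=\bbE_\omega(Z_i-h\omega_i)^2 .
\]
Since the $\V_i$ are orthonormal,
\begin{equation}\label{eq:bessel}
\bbE_\omega\|\widehat\D(\Y)-\D_\omega\|_F^2\ge\sum_{i=1}^dR_i(\omega).
\end{equation}
Fix $i$. Let $\omega^+$ and $\omega^-$ differ only in coordinate $i$, with $\omega_i^\pm=\pm1$, and let $f_\pm$ be the corresponding densities. Write $2h=(Z_i+h)-(Z_i-h)$ and apply the Cauchy--Schwarz inequality to each term:
\begin{align*}
2h\rho_0
&\le\int\big[(Z_i+h)-(Z_i-h)\big]\sqrt{f_-}\sqrt{f_+}\;\mathrm{d}\mu\\
&\le\sqrt{R_i(\omega^-)}+\sqrt{R_i(\omega^+)} .
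\end{align*}
Squaring and using $(u+v)^2\le2(u^2+v^2)$ gives
\[
\tfrac12\big(R_i(\omega^-)+R_i(\omega^+)\big)\ge h^2\rho_0^2 .
\]
The pairs $\{\omega^+,\omega^-\}$ partition the vertices, so the average of $R_i$ over all vertices is at least $h^2\rho_0^2$. By~\eqref{eq:bessel}, the average MSE over the vertices is at least $dh^2\rho_0^2$. The worst-case MSE over $\cX(\D_0,r)$ is no smaller.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cov}]
Let $\rho$ be the affinity, let $\Delt=\Sig_+-\Sig_-$, and let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $\Sig_-^{-1}\Sig_+$. Evaluating the Gaussian integral gives
\[
\rho^{-4}=\frac{\det\big(\frac12(\Sig_++\Sig_-)\big)^2}{\det\Sig_+\det\Sig_-}
=\prod_{i=1}^m\Big(1+\frac{\lambda_i+\lambda_i^{-1}-2}{4}\Big).
\]
Also,
\begin{align*}
\sum_{i=1}^m(\lambda_i+\lambda_i^{-1}-2)
&=\tr\big((\Sig_-^{-1}-\Sig_+^{-1})\Delt\big)\\
&=\tr\big(\Sig_-^{-1}\Delt\Sig_+^{-1}\Delt\big)\\
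&=\|\Sig_-^{-1/2}\Delt\Sig_+^{-1/2}\|_F^2\le\frac{\|\Delt\|_F^2}{\sigma^4}.
\end{align*}
Since $1+u\le e^u$, we get $\rho^{-4}\le\exp\big(\|\Delt\|_F^2/(4\sigma^4)\big)$, which is the claim.
\end{IEEEproof}

\end{document}
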